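# Uniform long-time asymptotics and the sharp rate of soliton resolution for defocusing NLS on a finite-gap background

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give long-time asymptotics, uniformly on the whole line, for exponentially localized perturbations of a finite-gap solution of the defocusing nonlinear Schrödinger equation. No spectral assumption is made. Near each band edge, one formula covers the Painlevé zone, the collisionless shock zone and the layers on both sides of the shock. We deduce that the sup-norm distance from the solution to the modulated background with its dark solitons is of exact order $t^{-1/3}(\log t)^{4/3}$, and we compute the constant. The only exception occurs when every edge is resonant; the distance is then $O(t^{-1/3})$.

## 1. Introduction

We study
$$iq_t+q_{xx}-2|q|^2q=0,$$
where $q(\cdot,0)$ is a localized perturbation of a finite-gap solution $q^{AG}$ of genus $n\ge0$.

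**Previous results.** The best result for this problem is that of Fan, Li, Yang and Zhang [FLYZ, Theorem 2.3]. They assume that the perturbation has compact support, that there are no eigenvalues in the gaps, and that every band edge is generic. With $\xi=x/t$, they obtain a phase-shifted background plus:

- an error $O(t^{-1})$ when the stationary point lies in a gap;
- a Zakharov–Manakov term of order $t^{-1/2}$ when it lies in a band;
- a Painlevé XXXIV term of order $t^{-1/3}$, with error $O(t^{-\epsilon})$ for $\epsilon<2/3$, when $|\xi-\xi_E|\le Ct^{-2/3}$. Here $\xi_E$ is the velocity of an edge $E$.

The first two estimates are derived with the stationary point away from the edges. The range $t^{-2/3}\ll|\xi-\xi_E|\ll1$ is therefore not covered, and no uniform bound in $x$ follows. Later work treats other equations with the same division into regions [FLY, LYZ]. Earlier finite-gap results, for the Toda lattice and KdV, are in [KT, MT]. For $n=0$, separate regions are treated in [CJ, WF1, WF2].

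For KdV on the zero background, a collisionless shock zone lies in the corresponding range [AS, DVZ]. Even there, the known results omit thin layers between the zones; see the discussion in [GGM]. For NLS with step-like data, a shock zone is studied in [FWZ], where the layer next to the Painlevé zone is left open.

**What is new.**

1. We give three formulas whose ranges overlap and cover every $x\in\mathbb R$ (Theorem 1).
2. We allow eigenvalues, resonant edges and non-compact perturbations.
3. In the gap regions of [FLYZ], the error improves from $O(t^{-1})$ to $O(e^{-ct})$. In their transition regions it improves to $O(t^{-2/3})$.
4. We find the leading profile throughout the missing shock zone (Theorem 2).
5. We prove soliton resolution in $L^\infty(\mathbb R)$ with the exact rate and constant (Theorem 3). To our knowledge this is new even for $n=0$.

We claim no improvement in the interior of the bands, where our remainder is $O(t^{-1}\log t)$ and [FLYZ] states $O(t^{-1})$. We need exponential decay, whereas the regional results for $n=0$ allow polynomial decay.

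**Method.** We use nonlinear steepest descent [DZ1], the partial transmission coefficient of [KT], and the parabolic cylinder model of [I]. As in [KKMST], the parameter of that model depends on the spectral variable.

At a generic edge the reflection coefficient has modulus one, so the local problem is nearly singular. We solve it by a Marchenko equation and bound the inverse operator by an uncertainty argument. We then trap the solution between two Painlevé II transcendents by operator monotonicity.

## 2. Results

We write $f^*(z)=\overline{f(\bar z)}$ and call a matrix function *symmetric* if $Y=\sigma_1Y^*\sigma_1$. Values on gaps are taken from above. Constants depend only on the background and the initial datum. Throughout, $t$ is large and $L=\log t$.

### The background

Fix gaps $G_j=(E_j,\hat E_j)$, $0\le j\le n$, with disjoint closures. Their endpoints are the *edges*. The components of $\Sigma=\mathbb R\setminus\bigcup G_j$ are the *bands*. Put $d(z)=\min(1,\operatorname{dist}(z,\text{edges}))$.

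Let $p=z+O(1/z)$ and $\omega=2z^2+O(1/z)$ be the usual Abelian integrals, called $f-f_0$ and $g-g_0$ in [FLYZ]. Thus
$$p'=\mathsf P/\sqrt{\mathsf W},\qquad \omega'=\mathsf R/\sqrt{\mathsf W},\qquad \mathsf W=\prod_j(z-E_j)(z-\hat E_j).$$
The real polynomials $\mathsf P,\mathsf R$ have degrees $n+1,n+2$, and $p',\omega'$ have zero integral over each gap. Set
$$\vartheta=xp+t\omega,\qquad V=-\operatorname{Im}\omega/\operatorname{Im}p .$$
By Lemma 3.1, $V$ extends to a decreasing bijection of $\mathbb R$. Define $z_0$ by $V(z_0)=x/t$, and put $d=d(z_0)$.

We use the following standard facts [KS; FLYZ, §3]. For each $\beta\in(\mathbb R/2\pi\mathbb Z)^{n+1}$ there is a unique matrix $m(z;\beta)=I+O(1/z)$, analytic off the closed gaps, with $|m|\le Cd(z)^{-1/4}$ and
$$m_+=m_-J(\beta_j)\ \text{ on }G_j,\qquad J(\beta_j)=\begin{pmatrix}0&-ie^{i\beta_j}\\-ie^{-i\beta_j}&0\end{pmatrix}.$$
It is given by theta functions. It is symmetric, has determinant one, and is continuous in $\beta$, with uniform bounds. Put
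$$Q(\beta)=2i\lim_{z\to\infty}zm_{12}(z;\beta),\qquad \alpha_j(x,t)=\alpha_j^0-2\vartheta(E_j).$$
The background is $q^{AG}=Q(\alpha)$. The matrix $\Psi^{AG}=m(z;\alpha)e^{-i\vartheta\sigma_3}$ solves, for $q=q^{AG}$, the Lax pair
$$\Psi_x=(-iz\sigma_3+\mathbf q)\Psi,\quad \Psi_t=(-2iz^2\sigma_3+2z\mathbf q-i(\mathbf q^2+\mathbf q_x)\sigma_3)\Psi,\quad \mathbf q=\begin{pmatrix}0&q\\ \bar q&0\end{pmatrix}.$$

### The perturbation

Write $\Delta q=q-q^{AG}$. Our only hypothesis is
$$\cosh(c_*x)\,\Delta q(x,0)\in H^2(\mathbb R)\quad\text{for some }c_*>0.\tag{H}$$
We take the solution with $\Delta q\in C([0,\infty);H^2\cap L^2(x^2dx))$. It exists globally by the standard local theory and Gronwall's inequality, applied for large $C$ to
$$\int \Big(|\partial_x\Delta q|^2+|q|^4-|q^{AG}|^4-4|q^{AG}|^2\operatorname{Re}(\overline{q^{AG}}\Delta q)+C|\Delta q|^2\Big)dx .$$

Let $\Psi^\pm$ be the Jost solutions, asymptotic to $\Psi^{AG}$ as $x\to\pm\infty$. Write
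$$\Psi^+=\Psi^-\begin{pmatrix}a^*&b\\b^*&a\end{pmatrix},\qquad aa^*-bb^*=1 .$$
As shown in §3, $a$ extends to $\mathbb C^+$ and is real on the gaps. It has finitely many zeros $\lambda$, the *eigenvalues*; they are simple and lie in the gaps. An edge $E$ is *resonant* if $a$ is bounded near $E$. Otherwise it is *generic*, and $a_E=\lim_{z\to E}(p-p(E))a$ is finite and nonzero.

### The modulated background and the solitons

Let $\mathcal P$ and $\mathcal G\ge0$ be the Poisson integral and the Green function of $\Omega=\mathbb C\setminus\Sigma$. For $y\in\mathbb R$ define an analytic function $D_y$ in $\mathbb C^+$ by
$$\log|D_y|=\mathcal P\big[\mathbf 1_{(-\infty,y)}\log|a|\big]-\sum_{\lambda<y}\mathcal G(\cdot,\lambda),\qquad D_y(\infty)=1.\tag{2.1}$$
Its argument is constant modulo $\pi$ on each gap. Define $\beta_y=\beta_y(x,t)$ by
$$\beta_{y,j}=\alpha_j-2\arg D_y|_{G_j}.$$

For an eigenvalue $\lambda\in G_j$, let $\psi_\lambda$ be the second column of $\Psi^+$ at $z=\lambda$, $t=0$. The corresponding dark soliton is
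$$q_\lambda=Q(\beta_\lambda)+\frac{2ie^{-i\beta_{\lambda,j}}\,m_{12}^2}{|\det(\partial_zm_2,m_2)|+\|\psi_\lambda\|_2^2\,|D_\lambda(\lambda)|^{-2}e^{2\operatorname{Im}\vartheta(\lambda)}}.\tag{2.2}$$
Here $m=m(\lambda;\beta_\lambda)$, and $m_2$ is its second column.

Fix $\delta>0$ so small that the intervals $[\lambda-3\delta,\lambda+3\delta]$ are disjoint and lie in the gaps, and that each gap is longer than $3\delta$. Define
$$q_{\rm res}=\begin{cases}q_\lambda,&|z_0-\lambda|\le\delta\text{ for some eigenvalue }\lambda,\\ Q(\beta_{z_0}),&\text{otherwise.}\end{cases}$$

### The edge function

For $s\in\mathbb R$ and $\tau\ge0$, let $H_{s,\tau}$ be the operator on $L^2(0,\infty)$ with kernel $F_{s,\tau}(y+y')$, where
$$F_{s,\tau}(y)=e^{\tau(s+y)+2\tau^3/3}\operatorname{Ai}(s+y+\tau^2).$$
For $|\gamma|\le1$ put
$$\mathcal A(s;\gamma,\tau)=\gamma F_{s,\tau}(0)+\gamma^2\big\langle(1-\gamma H_{s,\tau})^{-1}F_{s,\tau},F_{s,\tau}\big\rangle .$$
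Let $u_\gamma$ solve $u''=su+2u^3$ with $u_\gamma\sim\gamma\operatorname{Ai}$ at $+\infty$. Then (see §6)
$$\mathcal A(s;\gamma,0)=u_\gamma(s)+\int_s^\infty u_\gamma^2.\tag{2.3}$$

For an edge $E$ of $G_j$, put $\xi_E=V(E)$ and $\omega_E=(d^3\omega/dp^3)(E)\ne0$. Using the real cube root, define
$$\varepsilon=(\omega_Et)^{-1/3},\qquad s=2\varepsilon(x-\xi_Et),\qquad \mathcal H_E=-2\lim_{z\to E}\frac{m_{11}m_{12}(z;\beta_E)}{p'(z)}.$$
We shall see that $|\mathcal H_E(x,t)|\asymp1$. Finally set
$$(\gamma_E,\tau)=\begin{cases}\big(1,\ \varepsilon^2/(2|a_E|^2)\big),&E\text{ generic},\\ \big(e^{-i\alpha_j^0}b(E)/a(E),\ 0\big),&E\text{ resonant}.\end{cases}$$
In the resonant case $\gamma_E\in(-1,1)$.

**Theorem 1.** *Assume (H). There are $c,C>0$ such that the following hold uniformly in $x$ as $t\to\infty$.*

*(i) If $z_0$ lies in a gap and $d\ge t^{-2/3}L^2$, then*
$$q=q_{\rm res}+O\big(e^{-ctd^{3/2}}\big).$$

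*(ii) If $z_0\in\Sigma$ and $d\ge t^{-2/3}L^3$, then*
$$q=Q(\beta_{z_0})+i\sqrt{\frac{2}{\vartheta''(z_0)}}\,\big(\bar\kappa\, m_{11}^2-\kappa\, m_{12}^2\big)+O\Big(\frac{L\log^2(2/d)}{td}\Big).$$
*Here $m=m(z_0;\beta_{z_0})$, $\nu=\pi^{-1}\log|a(z_0)|$, and*
$$\kappa=\frac{\Gamma(1-i\nu)}{\sqrt{2\pi}}e^{\frac{\pi\nu}2-\frac{i\pi}4+2i\vartheta(z_0)}\frac{b^*(z_0)}{a(z_0)}\lim_{z\downarrow z_0}D_{z_0}(z)^2\big(2\vartheta''(z_0)(z-z_0)^2\big)^{i\nu}.$$

*(iii) If $E$ is an edge and $|s|\le t^c$, then*
$$q=Q(\beta_E)+\varepsilon\,\mathcal H_E\,\mathcal A(s;\gamma_E,\tau)+O\big(t^{-2/3}(2+|s|)^C\big).$$

Since $|s|\asymp t^{2/3}|z_0-E|$, these ranges cover the line. For bounded $s$ one may replace $\tau$ by $0$ in (iii), because $\|H_{s,0}\|<1$. By (2.3), a generic edge then gives the Hastings–McLeod solution, and a resonant edge gives an Ablowitz–Segur solution.

*Remark on a sign.* The function $2^{-1/3}(u_1^2-u_1')(-2^{1/3}y)-y/2$ solves the Painlevé XXXIV equation of [FLYZ] and behaves like $+1/(4\sqrt y)$ at $+\infty$. In [FLYZ] the opposite sign is prescribed. Our sign is forced by $\gamma_E=+1$, which follows from (3.3) below. It agrees with the sign in the later paper [FLY].

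To describe the shock, let $\mathcal J(h)$, $0\le h\le\frac14$, be the area of the bounded component of $\{(U,W):W^2+U^2-U^4<h\}$. Then $\mathcal J(\frac14)=2\sqrt2/3$. Put $y_*=(9/8)^{1/3}$ and
$$\mathcal R(y)=\begin{cases}0,&y\le0,\\ y^2/4,&0\le y\le y_*,\\ y^2\mathcal J^{-1}(y^{-3/2}),&y\ge y_*.\end{cases}$$

**Theorem 2.** *Assume (H), let $E$ be generic, and put $v=\frac23\log t$. For each fixed $C$, uniformly in $|s|\le CL^{5/2}$,*
$$q=Q(\beta_E)+\varepsilon\,\mathcal H_E\,v^{4/3}\big(\mathcal R(-sv^{-2/3})+o(1)\big).$$

**Theorem 3.** *Assume (H). If some edge is generic, then*
$$\sup_{x\in\mathbb R}|q-q_{\rm res}|=\big(\mathcal K(t)+o(1)\big)\frac{(\log t)^{4/3}}{t^{1/3}},$$
*where*
$$\mathcal K(t)=\frac34\Big(\frac2{3\pi}\Big)^{4/3}\max_{E\text{ generic}}\ |\omega_E|^{-1/3}\sup_x|\mathcal H_E(x,t)|$$
*lies between two positive constants. If all edges are resonant, then $\sup_x|q-q_{\rm res}|=O(t^{-1/3})$.*

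For example, the single gap $(-1,1)$ gives the constant background of modulus one. There $|\omega_E|=6$ and $|\mathcal H_E|=1$, so $\mathcal K=\frac34(\frac2{3\pi})^{4/3}6^{-1/3}$ is independent of the datum.

## 3. Spectral preliminaries

### 3.1. The phase

**Lemma 3.1.** *In the strip $0\le\operatorname{Im}z\le1$ we have $\operatorname{Im}p\asymp\operatorname{dist}(z,\Sigma)\,d(z)^{-1/2}$, and $V$ is Lipschitz. On $\Sigma$ we have $V=-\omega'/p'$. For real $y<y'$ we have $V(y)-V(y')\asymp y'-y$.*

*Proof.* The polynomial $\mathsf P$ has one zero in each gap, hence no others. So $p'>0$ on the bands and $\operatorname{Im}p>0$ on the gaps. The maximum principle gives $\operatorname{Im}p\ge\operatorname{Im}z$ in $\mathbb C^+$. At an edge, $\varkappa=p-p(E)$ is a local coordinate in which $z$ is even and $\omega-\omega(E)$ is odd. The estimate for $\operatorname{Im}p$ follows.

Near an edge,
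$$V=\xi_E-\tfrac16\omega_E(\varkappa^2+|\varkappa|^2+\bar\varkappa^2)+\cdots$$
is a convergent series in $\varkappa^2,|\varkappa|^2,\bar\varkappa^2$, so it is Lipschitz in $z$. Elsewhere $V$ is smooth, and $V+4\operatorname{Re}z$ tends to zero at infinity together with its gradient.

For real $\xi$, the polynomial $\xi\mathsf P+\mathsf R$ has degree $n+2$ and a zero in every gap. A solution $y\in\Sigma$ of $V(y)=\xi$ is one further zero. A solution in a gap also gives one further zero, by Rolle's theorem applied to $\operatorname{Im}(\xi p+\omega)$. In either case $V'(y)=0$ would give yet another.

There is room for only one further zero. Hence $V$ is injective on $\mathbb R$, and $V'\neq0$ on $\Sigma$ and on the gaps. In particular $\omega_E\ne0$, so the series shows that the derivative at an edge from the gap side is also nonzero. ∎

Note that $\operatorname{Im}\vartheta=t(V(z_0)-V)\operatorname{Im}p$. So there is a small $c_1>0$ such that, in the strip,
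$$\operatorname{sgn}(\operatorname{Re}z-z_0)\operatorname{Im}\vartheta\ge ct|z-z_0|\operatorname{Im}p\quad\text{if }\operatorname{Im}z\le2c_1|\operatorname{Re}z-z_0|.\tag{3.1}$$

### 3.2. Jost solutions

Let $\Phi$ and $\Phi_0$ solve the Lax pairs of $q$ and $q^{AG}$ and equal $I$ at $x=t=0$. They are entire in $z$. On $\mathcal N=\{|\operatorname{Im}p|<c_*/4\}$ we have $|\Phi_0(x,0)|\le Ce^{c_*|x|/3}$. Away from the edges this follows from the formula for $\Psi^{AG}$; near them it follows from the maximum principle.

The matrix $T=\Phi^{-1}\Phi_0$ satisfies
$$T_x=-T\,\Phi_0^{-1}(\mathbf q-\mathbf q^{AG})\Phi_0 .$$
At $t=0$ the coefficient is integrable by (H), uniformly in $\mathcal N$. Its primitive is $O(1/z)$ for large $z$, by one integration by parts. Hence $T_\pm=T(\pm\infty,0)$ are analytic in $\mathcal N$, and $T_\pm=I+O(1/z)$.

For $z$ in the interior of $\Sigma$, the coefficient in the equation for $T_t$ tends to zero as $|x|\to\infty$, locally uniformly in $t$. Thus $T(\pm\infty,t)=T_\pm$, and
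$$\Psi^\pm=\Phi\,T_\pm\,m(z;\alpha^0).$$
This continues $\Psi^\pm$, $a$ and $b$ to $\mathcal N$ minus the closed gaps. The matrices $\Psi^\pm$ are symmetric, have jumps $J(\alpha_j^0)$, and are $O(d(z)^{-1/4})$ at the edges. Moreover $a-1$ and $b$ are $O(1/z)$.

Put $\mu^\pm=\Psi^\pm e^{i\vartheta\sigma_3}$; single subscripts denote columns. We use the standard Volterra theory for $\Delta q(\cdot,t)\in L^1$ [FLYZ, §3]:

- The columns $\Psi_1^-$ and $\Psi_2^+$ continue to $\mathbb C^+$ and onto the gaps. There they decay exponentially at $-\infty$ and $+\infty$ respectively. The gap relations persist for these columns and their symmetric images.
- $(\mu_1^-,\mu_2^+)\to I$ as $z\to\infty$ in $\overline{\mathbb C^+}$.
- $q=2i\lim_{z\to i\infty}z\mu_{12}^+$.

The gap relations show that $a=\det(\Psi_1^-,\Psi_2^+)$ is real on the gaps. Its zeros are eigenvalues of a self-adjoint Dirac operator, so they lie in the gaps.

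For $z\in G_j$, the vector $\psi=\Psi_2^+$ has components satisfying $\psi_1=-ie^{i\alpha_j^0}\bar\psi_2$. Therefore $\partial_x\det(\partial_z\psi,\psi)=-2i\psi_1\psi_2=-e^{i\alpha_j^0}|\psi|^2$. At an eigenvalue write $\Psi_1^-=b_\lambda\Psi_2^+$. Integrating this identity and its analogue for $\Psi_1^-$ gives
$$\det(\partial_z\psi,\psi)=e^{i\alpha_j^0}\int_x^\infty|\psi|^2,\qquad a'(\lambda)=-b_\lambda e^{i\alpha_j^0}\|\psi_\lambda\|_2^2.\tag{3.2}$$
So the zeros are simple. Applied to the background with $\alpha^0=\beta$, the first identity also shows that $e^{-i\beta_j}\det(\partial_zm_2,m_2)>0$ on $G_j$, for every $\beta$.

### 3.3. Edges

It suffices to treat right endpoints $E=\hat E_j$. Indeed, the solution $q(-x,t)$ has the data
$$\tilde m(z)=\sigma_3m(-z)\sigma_3,\quad \tilde p(z)=-p(-z),\quad\tilde\omega(z)=\omega(-z),$$
$$\tilde a(z)=a^*(-z),\quad \tilde b(z)=b(-z),\quad \tilde D_{-y}(z)=(a/D_y)^*(-z),$$
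where $y$ is not an eigenvalue. This reflection exchanges the two kinds of edges. It preserves $Q(\beta_y)$, $s$, $\gamma_E$, $\tau$ and $\varepsilon\mathcal H_E$.

At a right endpoint $\omega_E>0$. Define a local coordinate $k$ by
$$\omega-\omega(E)+\xi_E(p-p(E))=\omega_Ek^3/6,\qquad p-p(E)=k+k_3k^3+O(k^5).$$
Then $k^2$ is conformal in $z$, $k>0$ on the band, and $k_+=-k_-$ on the gap. The matrix
$$N_\beta=k^{-\sigma_3/2}\begin{pmatrix}1&1\\-1&1\end{pmatrix}e^{-i\beta_j\sigma_3/2}$$
has jump $J(\beta_j)$. Hence $m=AN_\beta$, where $A$ is analytic at $E$ and $\det A=1/2$. Symmetry gives $|A_{11}(E)|=|A_{21}(E)|$, so $A_{11}(E)\ne0$. Since $m_{11}m_{12}\sim A_{11}(E)^2/k$, compactness in $\beta$ gives $|\mathcal H_E|\asymp1$.

In the same way the scattering matrix equals $N_{\alpha^0}^{-1}BN_{\alpha^0}$, with $B$ analytic in $z$. Multiplying out,
$$2a=B_{11}+B_{22}+kB_{12}+\frac{B_{21}}k,\qquad 2e^{i\alpha_j^0}b^*=B_{11}-B_{22}-kB_{12}+\frac{B_{21}}k.\tag{3.3}$$
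Replacing $k$ by $-k$ gives $2a^*$ and $2e^{-i\alpha_j^0}b$.

Thus $a$ is meromorphic in $k$, so there are finitely many eigenvalues. The function $r_0=e^{i\alpha_j^0}b^*/a$ is analytic at $k=0$, and for real $k$,
$$\overline{r_0(k)}=r_0(-k),\qquad |r_0|^2=1-|a|^{-2}.$$
The edge is generic exactly when $B_{21}(E)\ne0$, and then $r_0(0)=1$. In both cases $r_0(0)=\gamma_E$.

### 3.4. The function $D_y$

Extend $|a|$ evenly from $\mathbb C^+$ to $\Omega$. The harmonic function $\log|a|+\sum_\lambda\mathcal G(\cdot,\lambda)$ vanishes at infinity and grows at most logarithmically at the edges. It therefore equals $\mathcal P[\log|a|]$. So $a/D_y$ is given by (2.1) with $[y,\infty)$ in place of $(-\infty,y)$.

Since $\log|a|\ge0$ on $\Sigma$, we obtain the following.

- $|D_y|=1$ on $\Sigma\cap(y,\infty)$, and $|a/D_y|=1$ on $\Sigma\cap(-\infty,y)$. Each function is bounded above and below near the edges on its own side.
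- Uniformly in $y$, at a fixed distance from the eigenvalues,
$$\big|\log|D_y(z)|\big|+\big|\log|a(z)|\big|\le C\log(2/d(z)).\tag{3.4}$$
- $|D_y(\lambda)|\asymp1$ for $\lambda\ge y$. For $\lambda<y$, $D_y(\lambda)=0$ and $|D_y'(\lambda)|\asymp1$.

The function $\log|D_y|$ is even across the gaps, so $\arg D_y$ is constant modulo $\pi$ on each of them. On the real line, $\log|D_y|$ and its derivative are $O(z^{-2})$ at infinity. Its Cauchy integral therefore gives the normalization $D_y\to1$ in $\overline{\mathbb C^+}$.

At a right endpoint $E$, Schwarz reflection shows that $D_E$ is analytic and nonzero at $k=0$. The quotient $D_E/D_E(E)$ is unimodular for real $k$ and real for imaginary $k$.

## 4. The deformation and the gap regions

Choose $y$, and write $D=D_y$, $\beta=\beta_y$, $m=m(\cdot;\beta)$. Choose also vertices $y_-\le y_+$, and define the lenses
$$\mathcal L_\pm=\{z\in\mathbb C^+:\operatorname{Im}p<c_2,\ \operatorname{Im}z<\pm c_1(\operatorname{Re}z-y_\pm)\}.$$
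Here $c_2$ is so small that the lenses lie in $\mathcal N$ and stay away from the eigenvalues. We use three choices:

| Case | $y$ | Vertices |
|---|---|---|
| gap | $z_0$, or $\lambda$ if $\lvert z_0-\lambda\rvert\le\delta$ | $y_\pm=z_0\pm d/2$ |
| band | close to $z_0$ | $y_\pm=y$ |
| edge | $E$ | $y_-=E-\delta$, $y_+=E$ |

In $\mathbb C^+$ put $X=(\mu_1^-D/a,\ \mu_2^+/D)$. Define
$$Z=\mu^+D^{\sigma_3}\text{ in }\mathcal L_+,\qquad Z=\mu^-(D/a)^{\sigma_3}\text{ in }\mathcal L_-,\qquad Z=X\text{ elsewhere},$$
and extend $Z$ symmetrically to $\mathbb C^-$. The scattering relation reads
$$X=Z\begin{pmatrix}1&0\\-\frac{b^*}aD^2e^{2i\vartheta}&1\end{pmatrix}\text{ in }\mathcal L_+,\qquad X=Z\begin{pmatrix}1&abD^{-2}e^{-2i\vartheta}\\0&1\end{pmatrix}\text{ in }\mathcal L_-.\tag{4.1}$$
These matrices are the jumps on the lens boundaries in $\mathbb C^+$.

By §3, $Z$ has no jump on the bands, has jump $J(\beta_j)$ on $G_j$, and is $O(d(z)^{-1/4})$ at the edges covered by the lenses. Also $Z\to I$ at infinity, and $q=2i\lim_{z\to i\infty}zZ_{12}$.

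**Size of the jumps.** Let $\rho=|z-z_0|$. On the rays we have $d(z)\le d+\rho$ and $\operatorname{dist}(z,\Sigma)\gtrsim\min(\rho,1)$. In the band and edge cases we use this only outside the discs introduced below. On the rest of the lens boundaries $\operatorname{Im}p=c_2$. By Lemma 3.1, (3.1) and (3.4), the off-diagonal entries in (4.1) are at most
$$C\,d(z)^{-C}\exp\Big(-ct\,\frac{\rho\min(\rho,1)}{\min(d+\rho,1)^{1/2}}\Big).\tag{4.2}$$

**Poles.** By (3.2), at an eigenvalue $\lambda\ge y$ in $G_j$,
$$\operatorname{Res}_\lambda X_1=\chi X_2(\lambda),\qquad \chi=-e^{-i\beta_j}|D(\lambda)|^2\|\psi_\lambda\|_2^{-2}e^{-2\operatorname{Im}\vartheta(\lambda)}.\tag{4.3}$$
At an eigenvalue $\lambda<y$,
$$\operatorname{Res}_\lambda X_2=-e^{i\beta_j}|D'(\lambda)|^{-2}\|\psi_\lambda\|_2^2\,e^{2\operatorname{Im}\vartheta(\lambda)}X_1(\lambda).$$
If $|\lambda-z_0|>\delta$, the coefficient is $O(e^{-ct})$.

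We remove each such pole as follows. In a small fixed upper half-disc, multiply $Z$ on the right by $\left(\begin{smallmatrix}1&0\\-\chi/(z-\lambda)&1\end{smallmatrix}\right)$, or by its upper triangular analogue. Do the symmetric operation in the lower half-disc. The phases of the coefficients ensure that the gap jump is unchanged. The new jumps on the circles are $I+O(e^{-ct})$.

**Small norms.** All our contours are uniformly Ahlfors regular, so their Cauchy operators are uniformly bounded on $L^2$ [D]. Suppose $\mathcal E$ is bounded, is analytic off such a contour, tends to $I$ at infinity, and satisfies $\mathcal E_+=\mathcal E_-(I+\Xi)$. If $\Xi\in L^1$ and $\|\Xi\|_\infty$ is small, the Neumann series gives
$$\lim_{z\to i\infty}z(\mathcal E-I)=-\frac1{2\pi i}\int\Xi\,dz+O(\|\Xi\|_2^2).\tag{4.4}$$

**Proof of Theorem 1(i).** Suppose first that no eigenvalue is within $\delta$ of $z_0$, and take $\mathcal E=Zm^{-1}$. It has no jump on $\mathbb R$. It is $O(d(z)^{-1/2})$ at the edges, so these singularities are removable.

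On the lens boundaries $\rho\ge d/2$ and $d(z)\gtrsim d$. By (4.2), $\Xi$ is $O(d^{-C}e^{-ctd^{3/2}})$ in $L^1\cap L^\infty$. Since $td^{3/2}\ge L^3$, the power of $d$ can be absorbed, and (4.4) gives the claim.

Suppose now that $|z_0-\lambda|\le\delta$, so that the pole (4.3) remains. With the columns of $m$ evaluated at $\lambda$, put $W_\lambda=e^{-i\beta_j}\det(m_2',m_2)>0$ and define the rank-one matrix
$$\mathsf N=\frac{\chi\,m_2\det(\,\cdot\,,m_2)}{1+|\chi|W_\lambda}.$$
It is uniformly bounded, and
$$\mathsf N^2=0,\qquad \mathsf Nm_2=0,\qquad \mathsf Nm_1=\chi(m_2+\mathsf Nm_2').$$
Hence $Y=(I+\mathsf N/(z-\lambda))m$ has determinant one and satisfies (4.3). So $\mathcal E=ZY^{-1}$ is regular at $\lambda$. The same estimate gives $q=Q(\beta)+2i\mathsf N_{12}+O(e^{-ct})$, and $Q(\beta)+2i\mathsf N_{12}$ is (2.2). ∎

## 5. The bands

Near a generic edge $\nu$ is of order $\log t$. We therefore need estimates that lose only powers of $\nu$.

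Let $\mathcal D_\eta$ be the parabolic cylinder function, and put $f_\eta(\zeta)=\zeta^{-\eta}e^{\zeta^2/4}\mathcal D_\eta(\zeta)$. For $\pi/4<\arg\zeta<3\pi/4$, the classical connection formula [WW, Ch. XVI] reads
$$f_\eta(\zeta)-f_\eta(-\zeta)=-\frac{\sqrt{2\pi}\,e^{i\pi\eta}}{\Gamma(-\eta)}\zeta^{-2\eta-1}e^{\zeta^2/2}f_{-\eta-1}(-i\zeta).\tag{5.1}$$

**Lemma 5.1.** *In each closed subsector of $|\arg\zeta|<3\pi/4$,*
$$|f_\eta(\zeta)-1|\le C(1+|\eta|)^2|\zeta|^{-2}\qquad\text{for }|\zeta|\ge C(1+|\eta|).$$

*Proof.* In the variable $Y=\zeta^2/2$, Weber's equation becomes
$$(gf')'=-\frac{\eta(\eta-1)}{4Y^2}\,gf,\qquad g=Y^{\eta+1/2}e^{-Y}.$$
Consider the ray from $Y$ in the direction $e^{(i/3)\arg Y}$. At arclength $l$ along it, the variable has modulus at least $c(|Y|+l)$. Along it $|g|$ decreases at a fixed exponential rate, and $f\to1$. Integrating twice from infinity gives $\sup|f-1|\le C|\eta(\eta-1)|\,|Y|^{-1}\sup|f|$ on the ray. The claim follows. ∎

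Let $z_0\in\Sigma$ with $d\ge t^{-2/3}L^{5/2}$, and put $\ell=\log(2/d)$. Let $|y-z_0|\le cd$. We work in the disc $|z-y|<cd$.

By Lemma 3.1, $\vartheta''(y)\asymp td^{-1/2}$ and $\vartheta''(z)=\vartheta''(y)(1+O(|z-y|/d))$. So
$$\zeta^2/4=\vartheta(z)-\vartheta(y)-\vartheta'(y)(z-y)$$
defines a conformal coordinate with $\zeta'(y)=\sqrt{2\vartheta''(y)}$.

Put $\nu(z)=\frac1{2\pi}\log(aa^*)$. By (3.3) and §3.2, $\nu$ is analytic in the disc, with $\nu=O(\ell)$ and $\nu'=O(1/d)$. Also $b^*/a$ is bounded there. In the upper half-disc define
$$\Upsilon=D_y\,\zeta^{i\nu(z)}e^{i\vartheta-i\zeta^2/4}.$$
The harmonic function $\log|D_y\zeta^{i\nu}|$ is $O(L)$, by (3.4), and vanishes on the diameter. Thus $\Upsilon$ continues analytically to the disc, with $\Upsilon^*=1/\Upsilon$. Moreover,
$$\log|\Upsilon|=(\mathsf n(y)-\vartheta'(y))\operatorname{Im}z+O(L|z-y|^2/d^2),\qquad \mathsf n(y)=O(L/d).$$
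Here $\mathsf n(y)$ is the normal derivative of $\log|D_y\zeta^{i\nu}|$ at $y$. It is continuous in $y$, because this bounded family of harmonic functions is pointwise continuous in $y$.

We make one of two choices of a disc $\mathbb D=\{|z-y|<\varrho\}$.

- **(A)** If $d\ge t^{-2/3}L^3$, take $y=z_0$ and $\varrho=d/L$.
- **(B)** Otherwise take $\varrho=d/\sqrt L$, and choose $y$ with $\mathsf n(y)=\vartheta'(y)$. The intermediate value theorem gives such a $y$ with $|y-z_0|\le CL/(t\sqrt d)=o(\varrho)$.

In both cases $|\Upsilon|\asymp1$ in $\mathbb D$, and $|\zeta|^2\asymp t\varrho^2d^{-1/2}\ge L^{5/2}$ on $\partial\mathbb D$. Put
$$\kappa(z)=(2\pi)^{-1/2}\,\Gamma(1-i\nu)\,e^{\pi\nu/2-i\pi/4}\,(b^*/a)\,\Upsilon^2 .$$
Then $\kappa\kappa^*=\nu$. Since $\operatorname{Im}\nu=O(L^{-1/2})$ in $\mathbb D$, Stirling's formula gives $|\kappa|+|\kappa^*|\le C\sqrt\ell$.

In $\mathbb D$ the jump contour consists of the two lines through $y$ with slopes $\pm c_1$. Let $\zeta_1=\pm e^{i\pi/4}\zeta$, with the plus sign below the line of positive slope. Let $\zeta_2=\pm e^{-i\pi/4}\zeta$, with the plus sign above the line of negative slope. Define the symmetric matrix
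$$P=\begin{pmatrix}f_{i\nu}(\zeta_1)&\kappa^*\zeta^{-1}f_{-i\nu-1}(\zeta_2)\\ \kappa\,\zeta^{-1}f_{i\nu-1}(\zeta_1)&f_{-i\nu}(\zeta_2)\end{pmatrix}.$$

Apply (5.1) at $e^{i\pi/4}\zeta$ on the upper right ray, and at $e^{-i\pi/4}\zeta$ on the upper left ray. The resulting jumps are lower and upper triangular respectively, with entries
$$-\frac{b^*}{a}\Upsilon^2\zeta^{-2i\nu}e^{i\zeta^2/2}\qquad\text{and}\qquad ab\,\Upsilon^{-2}\zeta^{2i\nu}e^{-i\zeta^2/2}.$$
These are exactly the entries in (4.1). The matrix $P$ is bounded at $y$. Liouville's theorem in $\zeta$, with the parameters frozen, gives $\det P=1$. By Lemma 5.1,
$$P=I+\frac1\zeta\begin{pmatrix}0&\kappa^*\\ \kappa&0\end{pmatrix}+O(\ell^2|\zeta|^{-2})\quad\text{on }\partial\mathbb D.$$

Put $\mathcal E=ZP^{-1}m^{-1}$ in $\mathbb D$ and $\mathcal E=Zm^{-1}$ outside. The factorization $m=AN_\beta$ shows that $m(y)^{-1}m(z)$ is uniformly bounded in $\mathbb D$. We therefore apply (4.4) to $m(y)^{-1}\mathcal Em(y)$.

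Its jump on $\partial\mathbb D$ tends uniformly to $I$. By (4.2), its other jumps are $I+O(t^{-N})$ in $L^1\cap L^\infty$, for every $N$. The circle contributes the residue at $y$, with error $O(\varrho\ell^2|\zeta|^{-2})$. Undoing the conjugation costs a factor $d^{-1/2}$. Hence
$$q=Q(\beta_y)+\frac{2i}{\zeta'(y)}\big(\kappa^*m_{11}^2-\kappa m_{12}^2\big)(y)+O\Big(\frac{\ell^2}{t\varrho}\Big).\tag{5.2}$$
Choice (A) proves **Theorem 1(ii)**. ∎

The middle term of (5.2) is $O(\ell^{1/2}t^{-1/2}d^{-1/4})$. So for both choices
$$q=Q(\beta_y)+O(t^{-1/3}).\tag{5.3}$$

## 6. The Airy operator

Put $\Lambda=2+|s|$. Since $\Lambda\ge2$, constants can be absorbed into powers $\Lambda^C$, where $C$ may change from line to line. We abbreviate $F_\tau=F_{s,\tau}$ and $H_\tau=H_{s,\tau}$.

### 6.1. Painlevé II

We quote two results. The first is from [TW]. We have $\|H_0\|<1$. For $|\gamma|\le1$, put $G=(1-\gamma^2H_0^2)^{-1}$, $u=u_\gamma$ and $R=\int_s^\infty u^2$. Then
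$$\gamma(GF_0)(0)=u,\qquad \gamma^2\langle GF_0,F_0\rangle=R,\qquad \gamma(GF_0')(0)=u'+uR .$$
The resolvent identity $\partial_s\langle Gf_s,f_s\rangle=-(Gf_s)(0)^2$, where $f_s=f(s+\cdot)$, then gives
$$\gamma^2\langle GF_0',F_0'\rangle=\int_s^\infty(u'+uR)^2 .$$
Formula (2.3) follows from $(1-\gamma H_0)^{-1}=G(1+\gamma H_0)$. Differentiation shows that $R=u'^2-su^2-u^4$.

The second is the Ablowitz–Segur formula, proved in [DZ2]. For $0<|\gamma|<1$, put $v=-\log(1-\gamma^2)$. As $S=-s\to+\infty$,
$$u=\sqrt{v/\pi}\,S^{-1/4}\cos\Big(\tfrac23S^{3/2}-\tfrac{3v}{4\pi}\log S+\text{const}\Big)+o(S^{-1/4}).\tag{6.1}$$

For $s\ge0$, the quantities $u$, $R$ and $\langle GF_0',F_0'\rangle$ are bounded uniformly in $\gamma$. For $S\ge0$ and $|\gamma|<1$, the function $\phi=u^2-S/2$ tends to $-\infty$ and satisfies $\phi''\ge4u^2\phi$. It therefore has no positive interior maximum. Hence
$$u^2\le S_+/2+C\tag{6.2}$$
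uniformly in $|\gamma|<1$, and by continuity for $|\gamma|=1$. It follows that $u,u',R=O(\Lambda^C)$. Since $(1\mp\gamma H_0)^{-1}\le2(1-H_0^2)^{-1}$,
$$\big\langle(1\mp\gamma H_0)^{-1}f,f\big\rangle\le\Lambda^C\qquad(f=F_0,F_0';\ |\gamma|\le1).\tag{6.3}$$

### 6.2. The comparison lemma

Write $[f]_\pm^2=\langle(1\mp H_\tau)^{-1}f,f\rangle$.

**Lemma 6.1.** *There are $C_0,C$ such that the following hold for $0<\tau\le\Lambda^{-C_0}$.*

*(a) $(1-\sqrt\tau)(1\mp H_0+\tau\Lambda^{-C})\le1\mp H_\tau\le1\mp H_0+\tau\Lambda^C$.*

*(b) $[F_\tau]_\pm+[F_\tau']_\pm\le\Lambda^C$ and $|\partial_s\mathcal A(s;1,\tau)|\le\Lambda^C$.*

*(c) With $\gamma'=(1+\tau\Lambda^C)^{-1}$ and $\gamma''=(1+\tau\Lambda^{-C})^{-1}$, and for some $C'$,*
$$\mathcal A(s;\gamma',0)-\sqrt\tau\Lambda^{C'}\le\mathcal A(s;1,\tau)\le\mathcal A(s;\gamma'',0)+\sqrt\tau\Lambda^{C'} .$$

*Proof.* We have
$$F_\tau(y)=\frac1{2\pi}\int_{\mathbb R+i/\Lambda}e^{i(l^3/3+sl+yl)-\tau l^2}\,dl .\tag{6.4}$$
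So for $0\le\tau\le1$, each fixed derivative of $F_\tau$ in $y$ and $\tau$ is at most $\Lambda^Ce^{-y/\Lambda}$.

(a) We first show that
$$\|H_\tau\|\le1-\tau\Lambda^{-C}\qquad(0<\tau\le1).\tag{6.5}$$
The operator $H_\tau$ is compact, real and self-adjoint. Let $\phi$ be a real unit eigenfunction whose eigenvalue $\mu$ satisfies $|\mu|\ge\frac12$. The eigenvalue equation gives $|\phi(y)|\le\Lambda^Ce^{-y/\Lambda}$. Hence $\hat\phi(l)=\int_0^\infty\phi e^{ily}dy$ is bounded by $\Lambda^C$.

It follows that at least half of the unit mass $|\hat\phi|^2dl/2\pi$ lies in $|l|\ge\Lambda^{-C}$. Moving the contour in (6.4) to $\mathbb R$, we get
$$|\mu|\le\frac1{2\pi}\int_{\mathbb R}e^{-\tau l^2}|\hat\phi|^2dl\le1-\tau\Lambda^{-C}.$$
This proves (6.5).

Taylor's formula gives $H_\tau=H_0+O(\tau\Lambda^C)$, which is the upper bound in (a). It also gives
$$H_\tau=(1-\sqrt\tau)H_0+\sqrt\tau\,H_{\sqrt\tau}+O(\tau^{3/2}\Lambda^C).$$
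Applying (6.5) to $H_{\sqrt\tau}$ gives the lower bound, once $C_0$ is large.

(b) By (a), $[f]_\pm\le\tau^{-1/2}\Lambda^C\|f\|_2$. Hence
$$[F_\tau-F_0]_\pm+[F_\tau'-F_0']_\pm\le\sqrt\tau\Lambda^C.\tag{6.6}$$
The first claim now follows from (a) and (6.3).

For the second, put $K=(1-H_\tau)^{-1}F_\tau$, so that $\mathcal A=K(0)$. Since $(\partial_sH_\tau)K=K'-F_\tau'$,
$$\partial_s\mathcal A=F_\tau'(0)+2\langle K,F_\tau'\rangle+\langle K'-F_\tau',K\rangle=F_\tau'(0)+\langle K,F_\tau'\rangle-\tfrac12K(0)^2.$$
Now use $|\langle K,F_\tau'\rangle|\le[F_\tau]_+[F_\tau']_+$.

(c) Inverting (a) gives
$$\gamma'\langle(1-\gamma'H_0)^{-1}F_0,F_0\rangle\le[F_0]_+^2\le\frac{\gamma''}{1-\sqrt\tau}\langle(1-\gamma''H_0)^{-1}F_0,F_0\rangle .$$
Combine this with (6.3) and (6.6). ∎

### 6.3. The shock profile

Substitute $\tilde U=U\sqrt{1-U^2}$. The inverse function $U(\tilde U)$ is an odd power series with nonnegative coefficients, and
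$$\mathcal J(h)=\iint_{W^2+\tilde U^2<h}U'(\tilde U)\,d\tilde U\,dW.$$
So $\mathcal J(h)=\pi h+\cdots$ has nonnegative Taylor coefficients. Using $\mathcal J(\frac14)=2\sqrt2/3$, we get $\mathcal J'\ge\pi$ and $0\le\mathcal J/\pi-h\le h^2$.

For $y\ge y_*$, put $h=\mathcal J^{-1}(y^{-3/2})$. Since $y^2=\mathcal J(h)^{-4/3}\le(\pi h)^{-4/3}$,
$$0\le\sqrt y/\pi-\mathcal R(y)=y^2(\mathcal J(h)/\pi-h)\le\pi^{-4/3}h^{2/3}.\tag{6.7}$$

Bothner [B] gives detailed asymptotics of $u_\gamma$ as $\gamma\to1$. We need only the following uniform statement, which we prove by classical averaging.

**Lemma 6.2.** *Regard $R$ as a function of $S=-s$, and let $v=-\log(1-\gamma^2)$. Then*
$$\sup_{S\in\mathbb R}\big|R(S)-v^{4/3}\mathcal R(Sv^{-2/3})\big|=o(v^{4/3})\qquad(v\to\infty).$$
*For fixed $|\gamma|<1$, the function $\mathcal A(-S;\gamma,0)-(v/\pi)\sqrt{S_+}$ is bounded.*

*Proof.* We may assume $\gamma\ne0$. For $S>0$ put $U=u/\sqrt S$, $W=S^{-1}du/dS$ and $T=\frac23S^{3/2}$. Then
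$$\frac{dU}{dT}=W-\frac U{3T},\qquad \frac{dW}{dT}=-U+2U^3-\frac{2W}{3T},\qquad h:=W^2+U^2-U^4=\frac R{S^2}.$$

Fix $h_0<\frac14$. In the oval $h\le h_0$, use action-angle variables $(\mathcal J,\varphi)$ for the system without the $1/T$ terms. Its frequency is bounded above and below there.

The field $\frac13(U\partial_U+2W\partial_W)$ vanishes at the origin and has divergence one. By the divergence theorem, its action on $\log\mathcal J$ has angular mean one. Hence
$$\frac d{dT}\log(T\mathcal J)=\frac{g(\mathcal J,\varphi)}T,\qquad \frac{d\varphi}{dT}=\text{frequency}+O(1/T).$$
Here $g$ has angular mean zero, and $g$ and $\mathcal J\partial_{\mathcal J}g$ are bounded.

Let $\tilde g$ be the mean-zero angular primitive of $g$, divided by the frequency. Then $\log(T\mathcal J)-\tilde g/T$ has derivative $O(T^{-2})$. By (6.1), $(U,W)\to0$ and $S^{3/2}\mathcal J\to v$ as $S\to\infty$. Integrating from infinity gives
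$$\mathcal J(h)=vS^{-3/2}\big(1+O(S^{-3/2})\big)$$
for as long as the orbit stays in the oval.

Given $y_1>y_*$, choose $h_0$ with $\mathcal J(h_0)>y_1^{-3/2}$. A continuity argument keeps the orbit in the oval for $S\ge\max(y_1v^{2/3},C)$. Since $\mathcal J'\ge\pi$, in that range
$$R(S)=v^{4/3}\mathcal R(Sv^{-2/3})+O(v/S),\tag{6.8}$$
with constants depending only on $y_1$. Together with (6.1) and (6.7), this proves the statement for fixed $\gamma$.

Now let $v\to\infty$, and put $S_1=y_1v^{2/3}$. By (6.2), the function $S^2/4-R(S)$ has derivative at least $-C$ on $[0,S_1]$, and it is $O(1)$ at $0$. Using (6.8) at $S_1$, we find on this interval
$$-CS_1\le S^2/4-R(S)\le v^{4/3}\big(y_1^2/4-\mathcal R(y_1)\big)+CS_1 .$$
For $S\le0$ we have $R=O(1)$. Divide by $v^{4/3}$, let $v\to\infty$, and then let $y_1\downarrow y_*$. ∎

## 7. The edges

Let $E=\hat E_j$, $y=E$, $\beta=\beta_E$, and $\mathbb D=\{|k|<c_0\}$ with $c_0$ small and fixed. Put $\hat m=me^{i\beta_j\sigma_3/2}$. Its jump on $G_j$ is $-i\sigma_1$. So if $P(-k)=\sigma_1P(k)\sigma_1$, then
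$$m^P=\hat m\,P\,e^{-i\beta_j\sigma_3/2}$$
has the gap jump $J(\beta_j)$.

**Lemma 7.1.** *Suppose that $P=I+P_1/k+O(\eta^2)$ on $|k|=c_0$, where $\sigma_1P_1\sigma_1=-P_1$, $|P_1|\le\eta$, and $\eta$ is small. Let $\mathcal E$ equal $Z(m^P)^{-1}$ in $\mathbb D$ and $Zm^{-1}$ outside. Suppose that $\mathcal E$ is as in (4.4), with jumps off $\partial\mathbb D$ equal to $I+O(\eta^2)$ in $L^1\cap L^\infty$. Then*
$$2i\lim_{z\to i\infty}zZ_{12}=Q(\beta)+i\mathcal H_E\big((P_1)_{11}+(P_1)_{21}\big)+O(\eta^2).$$

*Proof.* The function $\hat mP_1\hat m^{-1}/k$ has no jump on the gap, and it has at most a simple pole at $E$. By (4.4), $\lim z(\mathcal E-I)$ is its residue plus $O(\eta^2)$.

The first row of $\hat m$ is $A_{11}(E)k^{-1/2}(1,1)+O(k^{1/2})$. Also $(z-E)/k\sim1/(2p')$. So the $(1,2)$ entry of the residue is
$$\lim_{z\to E}\frac{m_{11}m_{12}}{2p'}\,(1,1)P_1\binom{-1}{1}=\frac{\mathcal H_E}2\big((P_1)_{11}+(P_1)_{21}\big).\qquad∎$$

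### Proof of Theorem 1(iii)

Let $|s|\le t^c$. We take $c$ so small that every quantity $\varepsilon\Lambda^C$ below tends to zero.

**Step 1: the local jump.** After conjugation by $e^{i\beta_j\sigma_3/2}$, the jump on $\partial\mathcal L_+$ is $\left(\begin{smallmatrix}1&0\\-w&1\end{smallmatrix}\right)$, where
$$w=re^{i\Theta},\qquad r=r_0\frac{D_E^2}{D_E(E)^2},\qquad \Theta=\frac{k^3}{3\varepsilon^3}+\frac s\varepsilon(p-p(E)).$$
By §§3.3–3.4, $w$ is analytic in $|k|<3c_0$, and $w(-\bar k)=\overline{w(k)}$. Rescale by
$$k=\varepsilon'\zeta,\qquad \varepsilon'=\varepsilon(1+3k_3s\varepsilon^2)^{-1/3}.$$
Then $\Theta=\zeta^3/3+(s\varepsilon'/\varepsilon)\zeta+O(\Lambda\varepsilon^4|\zeta|^5)$.

Define a contour $\mathcal C$, oriented from left to right. Its middle part is the segment $\operatorname{Im}\zeta=1/\Lambda$, $|\operatorname{Re}k|\le c_0/2$. On the right it continues vertically up to the image of the lens ray, and follows that image to $|k|=2c_0$. On the left it is the mirror image.

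In $\mathbb D$ we replace $\mathcal L_+$ by the part of the first quadrant of the $k$-plane below $\mathcal C$. This lens covers $E$. Since $|\operatorname{Im}p|\le C|\operatorname{Im}k|$, we have
$$\operatorname{Im}\Theta\ge\operatorname{Im}\zeta\,(c|\zeta|^2-C\Lambda),\qquad |w|\le Ce^{-c|\zeta|^2/\Lambda}\quad\text{on }\mathcal C.\tag{7.1}$$

Put
$$F(y)=\frac1{2\pi}\int_{\mathcal C}w(\zeta)e^{i\zeta y}d\zeta,\qquad y\ge0.$$
This function is real. Let $H$ be the operator on $L^2(0,\infty)$ with kernel $F(y+y')$.

**Step 2: the Marchenko equations.** We claim that the equations $K_\pm=\pm(F+HK_\pm)$ are solvable, and that
$$|K_\pm(0)|+|K_\pm'(0)|+\varepsilon\|K_\pm\|_2\le\Lambda^C,\qquad K_+(0)=\mathcal A(s;\gamma_E,\tau)+O(\varepsilon\Lambda^C).\tag{7.2}$$
By (7.1), the part $|\zeta|\ge\varepsilon^{-1/2}$ of $\mathcal C$ contributes less than any power of $\varepsilon$. On the remaining part we use Taylor expansion.

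Suppose $E$ is resonant. Then $r=\gamma_E+O(k)$. So $F-\gamma_EF_{s,0}$ and its derivative are $O(\varepsilon\Lambda^Ce^{-y/\Lambda})$. Since $\|\gamma_EH_{s,0}\|\le|\gamma_E|<1$, (7.2) follows.

Suppose $E$ is generic. The even Taylor coefficients of $\log r$ are real, and the odd ones are imaginary. Also $|r|^2=1-k^2/|a_E|^2+O(k^4)$ for real $k$. Hence
$$\log r=i\theta_1k-\frac{k^2}{2|a_E|^2}+O(k^3),\qquad\theta_1\in\mathbb R.$$
Put $s'=s\varepsilon'/\varepsilon+\theta_1\varepsilon'=s+O(\varepsilon\Lambda^2)$. For $|\zeta|\le\varepsilon^{-1/2}$,
$$w=e^{i(\zeta^3/3+s'\zeta)-\tau\zeta^2}\big(1+O(\varepsilon^3\Lambda(1+|\zeta|)^5)\big).$$
By (6.4), $F-F_{s',\tau}$ and its derivative are $O(\varepsilon^3\Lambda^Ce^{-y/\Lambda})$. So $\|H-H_{s',\tau}\|\le\varepsilon^3\Lambda^C$.

On the other hand, Lemma 6.1(a) gives $1\mp H_{s',\tau}\ge\varepsilon^2\Lambda^{-C}$. Therefore
$$(1-\varepsilon\Lambda^C)(1\mp H_{s',\tau})\le1\mp H\le(1+\varepsilon\Lambda^C)(1\mp H_{s',\tau}).$$
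In particular $1\mp H$ is invertible, and its inverse has norm at most $\varepsilon^{-2}\Lambda^C$.

In the norms $[\cdot]_\pm$ at $s'$, the function $F-F_{s',\tau}$ and its derivative are $O(\varepsilon^2\Lambda^C)$. By Lemma 6.1(b), the quadratic forms of $(1\mp H)^{-1}$ on $F$ and $F'$ are at most $\Lambda^C$. The first part of (7.2) now follows from the Cauchy–Schwarz inequality and
$$\|K_\pm\|_2^2\le\|(1\mp H)^{-1}\|\,\langle(1\mp H)^{-1}F,F\rangle.$$
The same comparison gives
$$K_+(0)=F(0)+\langle(1-H)^{-1}F,F\rangle=\mathcal A(s';1,\tau)+O(\varepsilon\Lambda^C).$$
The derivative bound in Lemma 6.1(b) lets us replace $s'$ by $s$. This proves (7.2).

**Step 3: the parametrix.** Put
$$f_\pm(l)=1+\int_0^\infty K_\pm(y)e^{ily}dy,\qquad g_\pm(\zeta)=1\mp\frac1{2\pi i}\int_{\mathcal C}\frac{w(l)f_\pm(l)}{l-\zeta}\,dl .$$
The Marchenko equations say that $K_\pm(y)=\pm\frac1{2\pi}\int_{\mathcal C}wf_\pm e^{ily}dl$. Using $(l+\zeta)^{-1}=-i\int_0^\infty e^{i(l+\zeta)y}dy$, we get $g_\pm(-\zeta)=f_\pm(\zeta)$ for $\operatorname{Im}\zeta>0$. Thus $g_\pm$ has the additive jump $\mp w(\zeta)g_\pm(-\zeta)$ on $\mathcal C$.

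Let $P$ have first column $\frac12(g_++g_-,\ g_+-g_-)^T$. Define its second column by $P(-\zeta)=\sigma_1P(\zeta)\sigma_1$. Then $P$ has jump $\left(\begin{smallmatrix}1&0\\-w&1\end{smallmatrix}\right)$ on $\mathcal C$, and the symmetric jump on $-\mathcal C$.

The determinant of $P$ has no jumps, has at most logarithmic singularities, and tends to one. Hence $\det P=1$. In $\mathbb D$ the matrices $m^P$ and $Z$ have the same jumps, and both are $O(|z-E|^{-1/4})$. So $Z(m^P)^{-1}$ is analytic there.

**Step 4: matching.** On $|k|=c_0$ we have $|\zeta|\asymp1/\varepsilon$. Insert
$$\frac1{l-\zeta}=-\frac1\zeta-\frac l{\zeta^2}+\frac{l^2}{\zeta^2(l-\zeta)}$$
into the definition of $g_\pm$. By (7.2), $|f_\pm|\le\varepsilon^{-1}\Lambda^C$ on $\mathcal C$.

By (7.1), the last term contributes $O(\varepsilon^3\cdot\varepsilon^{-1}\Lambda^C)$ from $|l|\le|\zeta|/2$. On the rest of $\mathcal C$, the density and its derivative are $O(t^{-N})$ for every $N$, and so is its Cauchy integral on the circle. Therefore
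$$g_\pm=1+\frac{K_\pm(0)}{i\zeta}-\frac{K_\pm'(0)}{\zeta^2}+O(\varepsilon^2\Lambda^C)=1+\frac{\varepsilon K_\pm(0)}{ik}+O(\varepsilon^2\Lambda^C).$$

Outside $\mathbb D$, the jumps of $Zm^{-1}$ are exponentially close to $I$, by (4.2). Lemma 7.1 with $\eta=\varepsilon\Lambda^C$ gives
$$q=Q(\beta_E)+\varepsilon\mathcal H_EK_+(0)+O(\varepsilon^2\Lambda^C).$$
Together with (7.2), this proves Theorem 1(iii). ∎

### The modulated background near an edge

**Lemma 7.2.** *Let $y>E$ be close to $E$, and put $k_1=k(y)$ and $\mathcal B(y)=\frac2\pi\int_0^{k_1}\log|a|\,dk$. Then, uniformly in $x$ and $t$,*
$$Q(\beta_y)=Q(\beta_E)+\mathcal H_E\,\mathcal B(y)+O(k_1^2\log^2k_1).$$

*Proof.* Let $Z=m(z;\beta_y)(D_E/D_y)^{\sigma_3}$ in $\mathbb C^+$, extended symmetrically. It has the gap jumps of $m(\cdot;\beta_E)$, the jump $|a|^{-2\sigma_3}$ on $(E,y)$, and no others. Also $2i\lim zZ_{12}=Q(\beta_y)$.

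Take $P=g^{\sigma_3}$, where
$$g(k)=\exp\Big(-\frac1{\pi i}\int_{-k_1}^{k_1}\frac{\log|a(l)|}{l-k}\,dl\Big).$$
Since $|a|$ is even in real $k$, we have $g(-k)=1/g(k)$.

The function $\log|D_E/(D_yg)|$ is harmonic in the upper half of the $k$-disc. It has zero boundary values on the diameter, apart from three points at which it grows at most logarithmically. By reflection it is bounded. Hence $Z(m^P)^{-1}$ is analytic in $\mathbb D$.

On $|k|=c_0$ we have $g=1+\mathcal B(y)/(ik)+O(k_1^2\log^2k_1)$. Apply Lemma 7.1. ∎

## 8. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** Here $\Lambda\le CL^{5/2}$. For $\gamma=\gamma'$ or $\gamma''$ in Lemma 6.1(c),
$$-\log(1-\gamma^2)=\tfrac23\log t+O(\log L).$$
Since $\mathcal J'\ge\pi$, the function $v^{4/3}\mathcal R(Sv^{-2/3})$ is Lipschitz in $v$ with constant $\sqrt{S_+}/\pi$. Changing $v$ by $O(\log L)$ therefore changes it by $O(L^{5/4}\log L)=o(L^{4/3})$. Also $u_\gamma=O(L^{5/4})$, by (6.2).

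Lemmas 6.1(c) and 6.2 and formula (2.3) now give, with $v=\frac23\log t$,
$$\mathcal A(s;1,\tau)=v^{4/3}\big(\mathcal R(-sv^{-2/3})+o(1)\big).$$
Insert this into Theorem 1(iii). ∎

**Proof of Theorem 3.** We first show that
$$q-q_{\rm res}=O(t^{-1/3})\qquad\text{if }d\ge t^{-2/3}L^{5/2}.$$
In the gaps this follows from Theorem 1(i). In the bands with choice (A) it is (5.3). With choice (B) we have $|k(y)-k(z_0)|\le CL/(td)$. Hence $|\mathcal B(y)-\mathcal B(z_0)|\le CL^2/(td)\le Ct^{-1/3}$, and the bound follows from (5.3) and Lemma 7.2.

It remains to treat $|s|\le CL^{5/2}$ near each edge, which we may take to be a right endpoint. Put $S=-s$. If $S\le0$, then $\beta_{z_0}=\beta_E$. If $S>0$, then $k(z_0)=\varepsilon\sqrt S\,(1+O(\varepsilon^2S))$, and Lemma 7.2 applies.

*Resonant edge.* Put $v_E=2\log|a(E)|=-\log(1-\gamma_E^2)$. Then $\mathcal B(z_0)=\varepsilon(v_E/\pi)\sqrt S+o(\varepsilon)$. Theorem 1(iii) and the second part of Lemma 6.2 give $q-q_{\rm res}=O(t^{-1/3})$. This proves the last statement of the theorem.

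*Generic edge.* Here $\log|a|=\log(1/k)+O(1)$. So, with $v=\frac23\log t$,
$$\mathcal B(z_0)/\varepsilon=(v/\pi)\sqrt S+O(L^{5/4}\log L).$$
By Theorem 2,
$$q-q_{\rm res}=\varepsilon\,\mathcal H_E\,v^{4/3}\Big(\mathcal R(y)-\frac{\sqrt{y_+}}\pi+o(1)\Big),\qquad y=Sv^{-2/3}.\tag{8.1}$$

On $[0,y_*]$ the function $\sqrt y/\pi-y^2/4$ is nonnegative. Its maximum is $\frac34\pi^{-4/3}$, attained at $y=\pi^{-2/3}$. For $y\ge y_*$, (6.7) gives the smaller bound $4^{-2/3}\pi^{-4/3}$. This proves the upper bound in Theorem 3.

For the lower bound, let $x$ range over an interval of length $t^{1/3}$ centred where $y=\pi^{-2/3}$. On this interval $y=\pi^{-2/3}+o(1)$. The coefficient $\mathcal H_E$ is a fixed continuous function of the point $\beta_E$ of the torus, and this point moves linearly with $x$.

Long segments of a linear flow become dense in the closure of the orbit, uniformly in the starting point. So the supremum of $|\mathcal H_E|$ over our interval is $\sup_{x\in\mathbb R}|\mathcal H_E(x,t)|+o(1)$. Now (8.1) gives the matching lower bound. Finally, $\mathcal K(t)\asymp1$ by §3.3. ∎
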